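\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\underline{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\defi}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

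\begin{document}

\title{Lagrangians with polynomial shift symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Lagrangians of a scalar field that change by a total derivative when the field is shifted by a polynomial of degree at most $P$, and we decompose the space of Wess--Zumino terms under the general linear group. For rotation invariant Lagrangians we prove the superposition conjecture of Griffin, Grosvenor, Ho\v{r}ava and Yan, and extend it to shifts subject to trace conditions, such as shifts by harmonic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

For a scalar field $\phi$ on $\RR^D$, a \defi{Lagrangian} of degree $N$ is a homogeneous polynomial of degree $N$, with constant coefficients, in $\phi$ and its partial derivatives, considered modulo total derivatives. Let $F$ be a finite dimensional space of polynomials on $\RR^D$ that is closed under differentiation. A Lagrangian is \defi{$F$--invariant} if its variation under $\delta\phi=f$ is a total derivative for every $f\in F$. It is \defi{exact} if it has a representative for which all these variations vanish. The invariants modulo the exact ones form the space of \defi{Wess--Zumino terms}. When $F$ consists of all polynomials of degree at most $P$, we speak of \defi{$P$--invariants}.

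For $P=1$ the rotation invariant Wess--Zumino terms are the Galileons \cite{NRT,GHJT}. Shifts of higher degree were introduced in \cite{GGHY13} to protect the dispersion relations of slow Nambu--Goldstone modes, and their invariants were studied in \cite{HJ,GGHY}. Exact invariants are easy to list, so the problem is to find the Wess--Zumino terms. We solve it for all $P$, $N$ and $D$. Write $V$ for the span of $\partial_1,\dots,\partial_D$.

\begin{mainthm}\label{thm:A}
Let $N\geq 2$ and $k=P+1$. The space of Wess--Zumino terms for shifts of degree at most $P$, of degree $N$ in $\phi$ and with $Nk-r$ derivatives, is zero unless $1\leq r\leq k$. In that range it decomposes under $GL(V)$ as
\[
\bigoplus_{\substack{\lambda\vdash N(k-r)\\ \ell(\lambda)\leq N-1}}
\left(S_{\lambda+(r^{N-1})}V\right)^{\oplus m_\lambda},
\]
where $m_\lambda$ is the multiplicity of $S_\lambda$ in $\Sym^N\circ\Sym^{k-r}$ if $r$ is even, and in $\bigwedge^N\circ\Sym^{k-r}$ if $r$ is odd.
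\end{mainthm}

We next look for explicit generators in the rotation invariant case. Fix a constant nondegenerate metric of any signature, with Laplacian $\Box$ and orthogonal group $O(D)$. \defi{Rotation invariant} will always mean invariant under $O(D)$. A graph $\Gamma$ on the vertex set $\{1,\dots,N\}$, with loops and multiple edges allowed, defines such a Lagrangian: each vertex is a factor $\phi$, and each edge is a contracted pair of derivatives acting on its two ends. The \defi{superposition} $\Gamma\cdot\Gamma'$ is the graph whose edge set is the disjoint union of those of $\Gamma$ and $\Gamma'$. We extend this product bilinearly, and let $T$ be the sum of all trees on $\{1,\dots,N\}$. Griffin, Grosvenor, Ho\v{r}ava and Yan showed that $T$ is the Galileon of degree $N$, and that superposing it with exact invariants produces $P$--invariants for larger $P$. They conjectured that there are no others.

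\begin{conjecture}[{\cite[Section~4]{GGHY}}]\label{conj:GGHY}
The rotation invariant $P$--invariants of degree $N$ are spanned by the superpositions $T^q\cdot\Gamma$, where $q\geq0$ and every vertex of $\Gamma$ has degree at least $P+1-2q$.
\end{conjecture}

The case $P=1$ is proved in \cite{GGHY}, where the quartic invariants with the fewest derivatives are also determined for $P=2,3$. Hinterbichler and Joyce \cite{HJ} constructed Wess--Zumino terms for the smaller symmetry given by harmonic polynomials, and other particular symmetry algebras are treated in \cite{BB,DS}. We know of no earlier classification for $P\geq2$, either for all shifts or for harmonic ones.

Our second theorem covers both. Let $\kk=(k_0,k_1,\dots)$ be a sequence of nonnegative integers and set
\[
F_{\kk}=\{f:\ \deg(\Box^jf)<k_j\text{ for all }j\geq0\},
\]
where $\deg 0=-\infty$. Since $\Box$ lowers degrees by at least two, we may and do assume that
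\begin{equation}\label{eq:normal}
k_{j+1}\leq\max(k_j-2,0)\quad\text{for all }j.
\end{equation}
The choice $k_j=\max(P+1-2j,0)$ gives all polynomials of degree at most $P$, and $\kk=(P+1,0,0,\dots)$ gives the harmonic ones. Write $a_i(\Gamma)$ for the number of loops of $\Gamma$ at the vertex $i$, and $b_i(\Gamma)$ for the number of other edges at $i$.

\begin{mainthm}\label{thm:B}
Let $N\geq3$ and $D\geq1$. The rotation invariant $F_{\kk}$--invariants of degree $N$ are spanned by the superpositions $T^q\cdot\Gamma$ with $q\geq0$ and
\begin{equation}\label{eq:cond}
b_i(\Gamma)+2q\ \geq\ k_{a_i(\Gamma)}\qquad\text{for }i=1,\dots,N.
\end{equation}
In particular, Conjecture~\ref{conj:GGHY} is true.
\end{mainthm}

The quadratic case is elementary, and is discussed in Remark~\ref{rem:scope}. The invariants with the fewest derivatives are the ones that dominate at low energy, and finding them was the motivating question of \cite{GGHY}. Theorem~\ref{thm:B} answers it as follows.

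\begin{corollary*}
Let $3\leq N\leq D+1$. Among the nonzero rotation invariant $P$--invariants of degree $N$, the one with the fewest derivatives is unique up to a scalar.
\begin{enumerate}
\item If $P$ is odd, it is $T^{(P+1)/2}$ and has $(N-1)(P+1)$ derivatives.
\item If $P$ is even, it is $T^{P/2}\cdot\Gamma_0$ and has $(N-1)P+2\lceil N/2\rceil$ derivatives. Here $\Gamma_0$ consists of $\lfloor N/2\rfloor$ disjoint edges, with a loop at the remaining vertex when $N$ is odd.
\end{enumerate}
\end{corollary*}

The classification of Galileons can be read off from Theorem~\ref{thm:A}. For $k=2$, the value $r=1$ contributes nothing, because $\bigwedge^N$ has $N$ rows. The value $r=2$ contributes $S_{(2^{N-1})}V$, which contains one rotation invariant if $N\leq D+1$ and is zero otherwise. Theorem~\ref{thm:B} also compares the different symmetries. For loopless graphs, condition \eqref{eq:cond} involves only $k_0$. Hence a rotation invariant interaction with harmonic shift symmetry of degree $P$ differs from a $P$--invariant by terms that vanish when $\Box\phi=0$.

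Our methods come from commutative algebra. In momentum space, invariance becomes a vanishing condition as one momentum tends to zero, and $T$ becomes a Gram determinant. Both facts are familiar from the study of soft limits \cite{CKNT,KN}. To impose the $N$ vanishing conditions at once we adjoin a variable for each of them, a device that goes back to Nagata \cite{Nag}. This leads to the variety of symmetric matrices with a nonzero kernel vector. The main step is Proposition~\ref{prop:sections}: its regular functions are generated by the coordinates and one further function, which specializes to $\pm T$, and this remains true when any set of diagonal entries is required to vanish.

The paper is organized as follows. Section~\ref{sec:symbols} identifies the invariants with an intersection of ideals, and shows that there are no Wess--Zumino terms when $N>D+1$. Section~\ref{sec:WZ} proves Theorem~\ref{thm:A}. Section~\ref{subsec:graphs} translates graphs into polynomials, Section~\ref{subsec:matrices} studies symmetric matrices with a kernel vector, and Section~\ref{subsec:proofB} proves Theorem~\ref{thm:B}. The Corollary is deduced in Section~\ref{sec:minimal}.

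\subsection*{Notation}
We work over $\RR$, and compute dimensions of varieties over $\CC$. We write $[N]=\{1,\dots,N\}$, and $\SG_N$ for its group of permutations. A partition $\lambda$ has $\ell(\lambda)$ nonzero parts, $S_\lambda$ is its Schur functor, and $\lambda+(r^{N-1})$ is obtained by adding $r$ to each of $\lambda_1,\dots,\lambda_{N-1}$. The degree of a vertex $i$ of a graph is $2a_i+b_i$. For Cauchy's formula and the fundamental theorems of invariant theory for $O(D)$ we refer to \cite{GW}, and for depth and Koszul homology to \cite{BH}.

\section{Symbols of invariant Lagrangians}\label{sec:symbols}

Fix $N\geq2$. Let $p_1,\dots,p_N$ be vectors of $D$ variables each, let $z=p_1+\dots+p_N$, and put
\[
\widetilde R=\RR[p_1,\dots,p_N],\qquad R=\widetilde R/(z).
\]
Any $N-1$ of the vectors $p_i$ give a system of coordinates for the polynomial ring $R$. We write $\m_i\subset R$ for the ideal generated by the components of $p_i$.

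A constant coefficient differential expression that is multilinear in fields $\phi_1,\dots,\phi_N$ has a \defi{symbol} in $\widetilde R$, obtained by replacing $\partial^{\beta}\phi_i$ with $p_i^{\beta}$. Total derivatives correspond to the ideal $(z)$. By polarization, the Lagrangians of degree $N$ in one field are identified with $R^{\SG_N}$, and the number of derivatives is the degree of the symbol.

Let $I=\{a\in\RR[p]:a(\partial)f=0\text{ for all }f\in F\}$. Let $I_i\subset R$ be the ideal generated by the elements $a(p_i)$ with $a\in I$.

\begin{proposition}\label{prop:symbol}
A Lagrangian with symbol $\Phi\in R^{\SG_N}$ is $F$--invariant if and only if $\Phi\in I_1\cap\dots\cap I_N$. It is exact if and only if $\Phi\in I_1\cdots I_N$.
\end{proposition}

\begin{proof}
Let $L(\phi_1,\dots,\phi_N)$ be the polarization of a representative. The variation is $N\cdot L(f,\phi,\dots,\phi)$, and it is a total derivative exactly when $L(f,\phi_2,\dots,\phi_N)$ is. Write
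\[
\Phi=\sum_\beta c_\beta(p_1)\,p_2^{\beta_2}\cdots p_{N-1}^{\beta_{N-1}}.
\]
Modulo total derivatives, $L(f,\phi_2,\dots,\phi_N)$ equals
\[
\phi_N\cdot\sum_\beta\bigl(c_\beta(\partial)f\bigr)\,\partial^{\beta_2}\phi_2\cdots\partial^{\beta_{N-1}}\phi_{N-1}.
\]
Taking the Euler--Lagrange derivative with respect to $\phi_N$, we see that this is a total derivative if and only if every $c_\beta(\partial)f$ is zero. Thus invariance is equivalent to $\Phi\in I_1$, and by symmetry to $\Phi\in\bigcap_iI_i$.

In the same way, the variations of $L$ vanish identically if and only if the symbol of $L$ lies in $I\otimes\dots\otimes I\subset\widetilde R$. The image of this ideal in $R$ is $I_1\cdots I_N$. Averaging over $\SG_N$ gives the second assertion.
\end{proof}

\begin{example}\label{ex:ideals}
Let $\m\subset\RR[p]$ be the ideal of the origin. The space $F_{\kk}$ is the space of polynomials annihilated by
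\begin{equation}\label{eq:Ik}
I=\sum_{j\geq0}(p\cdot p)^j\,\m^{k_j}.
\end{equation}
This ideal contains a power of $\m$, so by duality it is the full annihilator of $F_{\kk}$. For all shifts of degree at most $P$ we get $I=\m^{P+1}$, and for the harmonic ones $I=\m^{P+1}+(p\cdot p)$.
\end{example}

The next statement is a form of the description of Wess--Zumino terms by Lie algebra cohomology, for which see \cite{GHJT} and \cite[Appendix~C]{GGHY}.

\begin{proposition}\label{prop:koszul}
With $Q=\RR[p]/I$, there is an isomorphism
\[
(I_1\cap\dots\cap I_N)/(I_1\cdots I_N)\simeq H_{N-1}(z;Q^{\otimes N}),
\]
where the right side is Koszul homology. In particular, $I_1\cap\dots\cap I_N=I_1\cdots I_N$ when $N>D+1$.
\end{proposition}

\begin{proof}
Let $C^0\to\dots\to C^N$ be the $N$-th tensor power of the complex $\RR[p]\to Q$. Its only cohomology is $I^{\otimes N}$, in degree $0$. Writing $Z^j$ for the cocycles, we have exact sequences
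\[
0\to Z^j\to C^j\to Z^{j+1}\to0\qquad(0\leq j<N),
\]
with $Z^1=\widetilde R/I^{\otimes N}$ and $Z^N=Q^{\otimes N}$. For $j<N$, each summand of $C^j$ is a polynomial ring in some $p_l$ over the tensor product of its other factors. We can use $z$ in place of $p_l$ as the variable, so $H_i(z;C^j)=0$ for $i>0$ and $j<N$.

The quotient in the statement is the kernel of the map from $H_0(z;Z^1)=R/I_1\cdots I_N$ to $H_0(z;C^1)=\bigoplus_iR/I_i$. The long exact sequences identify it with
\[
H_1(z;Z^2)\simeq H_2(z;Z^3)\simeq\dots\simeq H_{N-1}(z;Z^N).
\]
The last assertion holds because $z$ has $D$ components.
\end{proof}

\section{The decomposition of the space of Wess--Zumino terms}\label{sec:WZ}

In this section $I=\m^k$. We use the following result of Conca and Herzog \cite[Lemma~3.2]{CH}. If $\mathfrak a_1,\dots,\mathfrak a_d$ are ideals of a polynomial ring generated by linear forms, not necessarily distinct, then
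\begin{equation}\label{eq:CH}
\mathfrak a_1\cdots\mathfrak a_d=\bigcap_{\emptyset\neq A\subset[d]}\Bigl(\sum_{i\in A}\mathfrak a_i\Bigr)^{|A|}.
\end{equation}

\begin{lemma}\label{lem:high}
The ideal $\m_1^k\cdots\m_N^k$ is the part of $\m_1^k\cap\dots\cap\m_N^k$ in degrees at least $Nk$.
\end{lemma}

\begin{proof}
By \eqref{eq:CH}, the product is the intersection of the ideals $(\sum_{i\in A}\m_i)^{k|A|}$ for $\emptyset\neq A\subset[N]$. If $A\neq[N]$, the vectors $p_i$ with $i\in A$ consist of independent variables. Hence $\bigcap_{i\in A}\m_i^k=\prod_{i\in A}\m_i^k$, and the condition for $A$ follows from those for its elements. The condition for $A=[N]$ says that the degree is at least $Nk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:symbol} and Lemma~\ref{lem:high}, there are no Wess--Zumino terms for $r\leq0$. For $r\geq1$ they form the space $W^{\SG_N}$, where $W$ is the component of $\bigcap_i\m_i^k$ in degree $e=Nk-r$.

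We first reduce to $D=N-1$. Let $H=\RR^N/\RR(1,\dots,1)$, and let $h_i\in H$ be the image of the $i$-th basis vector. Cauchy's formula gives
\[
R=\Sym(V\otimes H)=\bigoplus_{\ell(\mu)\leq N-1}S_\mu V\otimes S_\mu H.
\]
Choose a basis of $H$ containing $h_i$. Then $\m_i^k$ is obtained by replacing each $S_\mu H$ with the sum of its weight spaces of weight at least $k$ in $h_i$. Therefore the multiplicity of $S_\mu V$ in $W^{\SG_N}$ is independent of $V$ as long as $S_\mu V\neq0$. All these multiplicities can be computed with $D=N-1$, which we now assume.

Let $u_1,\dots,u_N$ be vectors of $N-1$ independent variables each. Let $\Delta_i$ be the maximal minor of $(u_1,\dots,u_N)$ that omits $u_i$, with signs chosen so that $\sum_i\Delta_iu_i=0$. Under the substitution $u_i=p_i$ all the $\Delta_i$ become the same element $\Delta\in R$. It lies in every $\m_i$, spans $\bigwedge^{N-1}V$, and transforms by the sign under $\SG_N$. We claim that
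\begin{equation}\label{eq:iso}
\Theta(u_1,\dots,u_N)\longmapsto\Delta^r\cdot\Theta(p_1,\dots,p_N)
\end{equation}
is a bijection onto $W$ from the space of polynomials that are homogeneous of degree $k-r$ in each $u_i$.

The image is contained in $W$. Suppose that $\Theta$ vanishes on $\sum_iu_i=0$. By homogeneity it then vanishes whenever the $u_i$ satisfy a linear relation with all coefficients nonzero. This is a dense condition, so \eqref{eq:iso} is injective.

For surjectivity, let $\Phi\in W$. The substitution $p_i=\Delta_iu_i$ is a ring homomorphism on $R$ that sends $\m_i$ into $(\Delta_i)$. The $\Delta_i$ are pairwise nonproportional irreducible polynomials, so
\[
\Phi(\Delta_1u_1,\dots,\Delta_Nu_N)=(\Delta_1\cdots\Delta_N)^k\cdot\Theta(u_1,\dots,u_N)
\]
for a polynomial $\Theta$. Each $\Delta_ju_j$ is linear in every $u_i$, so $\Theta$ has degree $e-(N-1)k=k-r$ in every $u_i$. In particular $\Theta=0$ if $r>k$. Setting $u_i=p_i$ gives $\Delta^e\Phi=\Delta^{Nk}\Theta(p)$, that is, $\Phi=\Delta^r\Theta(p)$. This proves the claim.

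It follows that $W^{\SG_N}$ is the tensor product of $(\bigwedge^{N-1}V)^{\otimes r}$ with $\Sym^N(\Sym^{k-r}V)$ if $r$ is even, and with $\bigwedge^N(\Sym^{k-r}V)$ if $r$ is odd. This is the stated decomposition.
\end{proof}

\begin{example}\label{ex:count}
A nonzero $S_\mu V$ contains a rotation invariant exactly when all parts of $\mu$ are even, and that invariant is unique up to a scalar. Take $N=4$, $P=3$ and $D\geq3$. Then $r=4$ gives one rotation invariant Wess--Zumino term with $12$ derivatives. The value $r=2$ gives four with $14$ derivatives, corresponding to $\lambda=(8),(6,2),(4,4),(4,2,2)$. There are no others.
\end{example}

\section{A graphical description of the rotation invariant Lagrangians}\label{sec:graphs}

From now on $I$ is the ideal \eqref{eq:Ik}.

\subsection{Polynomials associated to graphs}\label{subsec:graphs}

Put $s_{ij}=p_i\cdot p_j$. For a graph $\Gamma$ on $[N]$, let $s_\Gamma\in R$ be the product of the $s_{ij}$ over its edges. Superposition corresponds to multiplication, and the symbol of the Lagrangian defined by $\Gamma$ is the average of $s_\Gamma$ over $\SG_N$. We also write $T$ for the sum of the $s_\Gamma$ over all trees.

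\begin{lemma}\label{lem:graphs}
For $A\subset[N]$, the rotation invariants in $\prod_{i\in A}I_i$ are spanned by the $s_\Gamma$ such that $b_i(\Gamma)\geq k_{a_i(\Gamma)}$ for all $i\in A$.
\end{lemma}

\begin{proof}
These $s_\Gamma$ lie in the product. For the converse we may work in $\widetilde R$, since taking $O(D)$--invariants is exact. The product is the sum, over all choices of $j_i\geq 0$, of the ideals $\prod_{i\in A}s_{ii}^{j_i}\m_i^{k_{j_i}}$. By the first fundamental theorem, the invariants in one such ideal are spanned by the graphs with
\[
a_i\geq j_i\quad\text{and}\quad 2(a_i-j_i)+b_i\geq k_{j_i}\qquad(i\in A).
\]
By \eqref{eq:normal}, these graphs satisfy $b_i\geq\max(k_{j_i}-2(a_i-j_i),0)\geq k_{a_i}$.
\end{proof}

The symmetric matrix $(s_{ij})$ has zero row sums, so it is the Laplacian matrix of the complete graph with edge weights $-s_{ij}$. Kirchhoff's matrix-tree theorem gives
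\begin{equation}\label{eq:kirchhoff}
T=(-1)^{N-1}\det(s_{ij})_{i,j\neq l}\qquad\text{for every }l\in[N].
\end{equation}
Thus $T\neq0$ exactly when $N\leq D+1$. Taking $l\neq i$ shows that $T\in\m_i^2$. Consequently
\begin{equation}\label{eq:easy}
T^qs_\Gamma\in s_{ii}^{a_i}\,\m_i^{b_i+2q}\subset I_i\qquad\text{whenever \eqref{eq:cond} holds.}
\end{equation}

\subsection{Symmetric matrices with a kernel vector}\label{subsec:matrices}

Assume $N\geq3$. Let $M=(\sigma_{ij})$ be a generic symmetric $N\times N$ matrix, let $t=(t_1,\dots,t_N)^{\mathsf T}$ be a vector of new variables, and put
\[
B=\RR[t_i,\sigma_{ij}],\qquad y=(y_1,\dots,y_N)^{\mathsf T}=Mt.
\]
Let $U$ be the open subscheme of $\operatorname{Spec}B/(y)$ where $t\neq0$. When $t_l$ is inverted, the variables $\sigma_{1l},\dots,\sigma_{Nl}$ can be replaced by $y_1,\dots,y_N$. That is,
\begin{equation}\label{eq:chart}
B[t_l^{-1}]=B_{(l)}[y_1,\dots,y_N],\qquad
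B_{(l)}=\RR[t_1,\dots,t_N,t_l^{-1}][\sigma_{ij}:i,j\neq l].
\end{equation}
So $U$ is a smooth irreducible variety, covered by the charts $\operatorname{Spec}B_{(l)}$. At each point of $U$, either the adjugate matrix $\adj M$ is zero, or its columns lie in $\ker M=\langle t\rangle$. Since $\adj M$ is symmetric, there is a regular function $g$ on $U$ such that
\begin{equation}\label{eq:g}
\adj M=g\cdot t\,t^{\mathsf T}.
\end{equation}
On the $l$-th chart it is $(\adj M)_{ll}/t_l^2$.

For $S\subset[N]$, let $B_S=B/(\sigma_{ii}:i\in S)$, and let $U_S\subset U$ be the closed subscheme defined by the same equations. Let $H_S$ be the vector space of symmetric matrices with $\sigma_{ii}=0$ for $i\in S$.

\begin{lemma}\label{lem:dims}
For every $S\subset[N]$:
\begin{enumerate}
\item[(a)] $y_1,\dots,y_N$ is a regular sequence in $B_S$.
\item[(b)] $\det M$ is not identically zero on $H_S$, and the locus $Z_S\subset H_S$ of matrices of rank at most $N-2$ has codimension at least $3$.
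\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $n=\dim H_S$. The $y_i$ are homogeneous, so it suffices to show that their zero set has dimension at most $n$. Fix $t$ with $t_l\neq0$, and consider the linear map $H_S\to\CC^N$, $M\mapsto Mt$. A covector $c$ that annihilates its image satisfies $c_it_j+c_jt_i=0$ for all $i\neq j$. Hence $c$ is determined by $c_l$, and the map has rank at least $N-1$. If $t$ has three nonzero entries, the three corresponding ratios $c_i/t_i$ are pairwise opposite. Then $c=0$ and the rank is $N$.

The parts of the zero set where $t$ has at least three, one or two, and no nonzero entries therefore have dimensions at most $n$, $n+3-N$, and $n$, respectively.

(b) The matrix with zeros on the diagonal and ones elsewhere is invertible. Since $Z_S$ is a cone and $H_{[N]}\subset H_S$ is a linear subspace, the codimension of $Z_S$ in $H_S$ is at least that of $Z_{[N]}$ in $H_{[N]}$. So assume $S=[N]$. We must show that $\dim Z_S\leq\binom N2-3$.

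For $N=3$, a symmetric matrix of rank at most one with zero diagonal is zero. For $N=4$, a matrix in $Z_S$ has the form $uv^{\mathsf T}+vu^{\mathsf T}$ with $u_iv_i=0$ for all $i$. These pairs $(u,v)$ form a set of dimension $4$, and $(cu,c^{-1}v)$ gives the same matrix, so $\dim Z_S\leq3$.

Let $N\geq5$. For a plane $\Pi\subset\CC^N$, let $v_i$ be the image of the $i$-th basis vector in $\CC^N/\Pi$. Let $\rho(\Pi)$ be the dimension of the span of $v_1^2,\dots,v_N^2$ in $\Sym^2(\CC^N/\Pi)$. The matrices in $H_S$ that annihilate $\Pi$ form a space of dimension $\binom{N-1}2-\rho(\Pi)$.

Some $N-2$ of the $v_i$ form a basis, so $\rho\geq N-2$. Equality forces each of the other two vectors to be a multiple of a basis vector, so it holds on a set of planes of dimension at most $2$. The choice $v_{N-1}=v_1+v_2$, $v_N=v_1+v_3$ has $\rho=N$. Hence $\rho<N$ only on a proper closed subset of the Grassmannian, which has dimension $2N-4$. It follows that
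\begin{align*}
\dim Z_S&\leq\binom{N-1}2+\max\{(2N-4)-N,\ (2N-5)-(N-1),\ 2-(N-2)\}\\
&=\binom N2-3.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:sections}
For every $S\subset[N]$, each regular function on $U_S$ is the restriction of a polynomial in $g$ with coefficients in $B$.
\end{proposition}

\begin{proof}
Let $n=\dim H_S$ and $X=\operatorname{Spec}B_S/(y,\det M)$. We use a standard fact from linkage \cite{Nor,PS}: if $t$ and $y=Mt$ are homogeneous regular sequences of length $N$ in a polynomial ring and $\det M$ has positive degree, then $(y):(t)=(y,\det M)$, and the quotient by this ideal is Cohen--Macaulay of codimension $N$. By Lemma~\ref{lem:dims}(a), $X$ is therefore Cohen--Macaulay of pure dimension $n$.

The subscheme $E\subset X$ defined by $t=0$ is the hypersurface $\det M=0$ in $H_S$. Since $t_l\det M\in(y)$ for every $l$, we have $X\setminus E=U_S$. Put
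\[
X^\circ=X\setminus Z_S,\qquad E^\circ=E\setminus Z_S,
\]
and let $\LL$ be the ideal sheaf of $E^\circ$ in $X^\circ$.

\smallskip
\emph{Step 1: the sheaf $\LL$.} Near a point of $E^\circ$, some minor of $M$ of size $N-1$ is a unit. If it omits column $l$, Cramer's rule applied to $Mt=0$ gives $t_j=c_jt_l$ for all $j$, with $c_j$ regular. So $t_l$ is a local equation for $E$. It is a nonzerodivisor, because $X$ is Cohen--Macaulay and $\dim E=n-1$. Thus $\LL$ is invertible.

Let $K$ be the cokernel of $M$ on $H_S$, which is an $\OO_E$--module. Sending its $j$-th generator to $t_j$ defines a surjection $K|_{E^\circ}\to\LL|_{E^\circ}=\LL/\LL^2$. The source is locally cyclic and the target is invertible, so this is an isomorphism.

\smallskip
\emph{Step 2: the pole of $g$.} In the same neighborhood, \eqref{eq:g} gives
\[
g\,t_l^2=(\adj M)_{ll},\qquad(\adj M)_{ij}=c_ic_j(\adj M)_{ll}.
\]
The second identity holds on the whole neighborhood, since $t_l$ is a nonzerodivisor. Some entry of $\adj M$ is a unit there, so $(\adj M)_{ll}$ is a unit. Hence $g$ is a section of $\LL^{-2}$ over $X^\circ$, and it generates $\LL^{-2}|_{E^\circ}$.

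\smallskip
\emph{Step 3: extension across $Z_S$.} Both $\OO_E$ and $K$ have projective dimension one over the coordinate ring of $H_S$. By Lemma~\ref{lem:dims}(b), they have depth at least two along $Z_S$. The same is true of $\OO_X$, which is Cohen--Macaulay. Sections of these three sheaves therefore extend across $Z_S$. We conclude that every section of $\OO_{X^\circ}$ or of $\OO_{E^\circ}$ comes from $B$, and that every section of $\LL|_{E^\circ}$ comes from the ideal $(t)\subset B$.

\smallskip
\emph{Step 4: induction on the pole order.} A regular function $h$ on $U_S$ is a section of $\LL^{-j}$ over $X^\circ$ for some $j\geq0$. If $j=0$, it comes from $B$ by Step~3. Otherwise let $q=\lceil j/2\rceil$, so that $2q-j\in\{0,1\}$. By Step~2, the image of $h$ in $\LL^{-j}|_{E^\circ}$ is $g^q$ times a section of $\LL^{2q-j}|_{E^\circ}$. By Step~3, that section comes from an element $b\in(t)^{2q-j}\subset B$. Then $h-bg^q$ is a section of $\LL^{-(j-1)}$, and induction finishes the proof.
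\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{subsec:proofB}

Consider the monomial ideals
\[
J_i=\bigl(\sigma_{ii}^j\,t_i^{2j+k_j}:j\geq0\bigr)\subset\RR[\sigma_{ii},t_i],
\qquad J=J_1\cdots J_N\,B.
\]

\begin{lemma}\label{lem:ideal}
If $h\in H^0(U,\OO_U)$ is a section of $J_i\OO_U$ for every $i$, then $h$ is a polynomial in $g$ with coefficients in $J$.
\end{lemma}

\begin{proof}
For a $B$--module $Y$, write $\overline Y$ for the sheaf on $U$ defined by $Y/(y)Y$. The ideal $J_l$ contains a power of $t_l$. So, in the notation of \eqref{eq:chart}, $J[t_l^{-1}]$ is extended from the ideal
\[
\prod_{i\neq l}J_iB_{(l)}=\bigcap_{i\neq l}J_iB_{(l)}
\]
of $B_{(l)}$. The equality holds because these are monomial ideals in disjoint sets of variables. It follows that $\overline J\to\OO_U$ is injective with image $\bigcap_iJ_i\OO_U$. Thus $h\in H^0(U,\overline J)$.

We can write $J_i=\bigoplus_{j\geq0}\sigma_{ii}^jt_i^{n_j}\RR[t_i]$, where the sequence $n_j$ is nonincreasing, and hence eventually constant. The ideals $J_i\cap(\sigma_{ii}^j)$ therefore give a finite filtration of $J_i$ whose last nonzero term is principal and whose other factors are isomorphic to $\RR[\sigma_{ii},t_i]/(\sigma_{ii})$. Taking tensor products over $\RR$, we obtain a chain of ideals
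\[
0=Y_0\subset Y_1\subset\dots\subset Y_m=J
\]
in which each $Y_\nu/Y_{\nu-1}$ is isomorphic to some $B_S$. By Lemma~\ref{lem:dims}(a), $H_1(y;B_S)=0$. So reduction modulo $(y)$ preserves the exactness of $0\to Y_{\nu-1}\to Y_\nu\to B_S\to0$, and we get exact sequences
\[
0\longrightarrow H^0(U,\overline{Y}_{\nu-1})\longrightarrow H^0(U,\overline{Y}_{\nu})\longrightarrow H^0(U_S,\OO_{U_S}).
\]
By Proposition~\ref{prop:sections}, every element of the last group is the image of a polynomial in $g$ with coefficients in $Y_\nu$. Induction on $\nu$ shows that every section of $\overline Y_\nu$ is such a polynomial. The case $\nu=m$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The listed superpositions are invariant by \eqref{eq:easy} and Proposition~\ref{prop:symbol}. Conversely, let $\Phi\in\bigcap_iI_i$ be rotation invariant. We show that $\Phi$ is a linear combination of elements $T^qs_\Gamma$ satisfying \eqref{eq:cond}. Averaging over $\SG_N$ then proves the theorem.

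If $N>D+1$, this follows from Proposition~\ref{prop:koszul} and Lemma~\ref{lem:graphs} with $A=[N]$. Assume that $N\leq D+1$. Then the $s_{ij}$ with $i\leq j<N$ are algebraically independent. So $R^{O(D)}$ is generated by the $s_{ij}=s_{ji}$, subject only to the relations $\sum_js_{ij}=0$. There is thus a ring homomorphism
\[
\psi:R^{O(D)}\longrightarrow H^0(U,\OO_U),\qquad s_{ij}\longmapsto t_it_j\sigma_{ij}.
\]
It sends $s_\Gamma$ to $\sigma_\Gamma\prod_it_i^{2a_i+b_i}$, where $\sigma_\Gamma$ is the product of the $\sigma_{ij}$ over the edges of $\Gamma$. By Lemma~\ref{lem:graphs} with $A=\{i\}$, the function $\psi(\Phi)$ is a section of $J_i\OO_U$ for each $i$. Lemma~\ref{lem:ideal} gives
\begin{equation}\label{eq:expand}
\psi(\Phi)=\sum c_{\alpha,\Gamma,q}\;t^\alpha\sigma_\Gamma\,g^q,
\qquad c_{\alpha,\Gamma,q}\in\RR,\quad t^\alpha\sigma_\Gamma\in J.
\end{equation}

Grade $B$ by $\ZZ^N$, with $\deg t_i=e_i$ and $\deg\sigma_{ij}=-e_i-e_j$. The $y_i$ are homogeneous, so $H^0(U,\OO_U)$ is graded as well. The function $g$ has degree $(-2,\dots,-2)$, and $\psi(\Phi)$ has degree zero. We may therefore keep in \eqref{eq:expand} only the terms with
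\[
\alpha_i=2a_i(\Gamma)+b_i(\Gamma)+2q\qquad\text{for all }i.
\]
For such a term, the condition $t^\alpha\sigma_\Gamma\in J$ provides for each $i$ an index $j\leq a_i$ with $\alpha_i\geq2j+k_j$. By \eqref{eq:normal},
\[
b_i+2q\geq\max\bigl(k_j-2(a_i-j),0\bigr)\geq k_{a_i},
\]
which is \eqref{eq:cond}.

Finally, specialize $t_i=1$ and $\sigma_{ij}=s_{ij}$. This sends $\psi(\Phi)$ to $\Phi$, and by \eqref{eq:kirchhoff} and \eqref{eq:g} it sends $g$ to $(-1)^{N-1}T$. So \eqref{eq:expand} becomes the required expression for $\Phi$.

When $k_j=\max(P+1-2j,0)$, condition \eqref{eq:cond} reads $2a_i+b_i\geq P+1-2q$. This is the condition of Conjecture~\ref{conj:GGHY}.
\end{proof}

\begin{remark}\label{rem:scope}
For $N=2$, the rotation invariant Lagrangians are spanned by the $\phi\,\Box^q\phi$, which correspond to $\pm T^q$. Such a term is a $P$--invariant exactly when $2q\geq P+1$, so Conjecture~\ref{conj:GGHY} holds in this case too. The hypothesis $N\geq3$ is needed for general $\kk$, because $\phi\,\Box\phi$ is invariant under harmonic shifts of every degree.

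Some rotation invariant spaces of shifts are not of the form $F_{\kk}$. An example for $D\geq 2$ is the span of $1,x_1,\dots,x_D$ and $x\cdot x$. Propositions~\ref{prop:symbol} and~\ref{prop:koszul} apply to them, but Theorem~\ref{thm:B} makes no claim about them.
\end{remark}

\section{Invariants with the fewest derivatives}\label{sec:minimal}

\begin{proof}[Proof of the Corollary]
Put $k=P+1$. By Theorem~\ref{thm:B}, it is enough to consider the averages over $\SG_N$ of the elements $T^qs_\Gamma$ in which every vertex of $\Gamma$ has degree at least $k-2q$. Trees have no isolated vertices, so surplus factors $T$ can be absorbed into $\Gamma$, and we may assume $2q\leq k$. The number of derivatives is
\begin{equation}\label{eq:count}
2q(N-1)+2|E(\Gamma)|\ \geq\ 2q(N-1)+N(k-2q)\ =\ Nk-2q,
\end{equation}
where $E(\Gamma)$ is the set of edges.

If $k$ is even, this is at least $(N-1)k$, with equality only when $q=k/2$ and $\Gamma$ has no edges. Since $T$ is symmetric and nonzero, this proves (1).

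If $k$ is odd, the right side of \eqref{eq:count} is $(N-1)P+N+(P-2q)$, and the left side is even. So the number of derivatives is at least $(N-1)P+2\lceil N/2\rceil$. Equality holds only when $q=P/2$ and $\Gamma$ has $\lceil N/2\rceil$ edges and no isolated vertex.

For even $N$, such a graph is isomorphic to $\Gamma_0$. For odd $N$, it is obtained from a perfect matching of $[N]\setminus\{l\}$ by adding either a loop at $l$ or an edge from $l$ to another vertex. The relation $s_{ll}=-\sum_{j\neq l}s_{lj}$ shows that the average of the first type is $-(N-1)$ times the average of the second. In both cases, the invariants with this number of derivatives are spanned by $T^{P/2}\cdot\Gamma_0$.

It remains to see that the average of $s_{\Gamma_0}$ is nonzero, since $R$ is a domain. Choose an orthonormal basis $v_1,\dots,v_D$ over $\CC$. For even $N$, evaluate at
\[
(p_1,\dots,p_N)=(v_1,-v_1,\dots,v_{N/2},-v_{N/2}).
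\]
Exactly one perfect matching has a nonzero value. For odd $N$, evaluate at
\[
(p_1,\dots,p_N)=(v_1,\ v_2,\ -v_1-v_2,\ v_3,-v_3,\ \dots,\ v_{(N+1)/2},-v_{(N+1)/2}).
\]
A copy of $\Gamma_0$ contributes only if it joins each pair of opposite vectors. The sum over all copies is then $\pm(s_{11}s_{23}+s_{22}s_{13}+s_{33}s_{12})=\mp2$. This proves (2).
\end{proof}

\begin{example}
For $N=4$ and $D\geq3$, the Corollary gives the invariant $T\cdot(s_{12}s_{34}+s_{13}s_{24}+s_{14}s_{23})$ with $10$ derivatives when $P=2$, and $T^2$ with $12$ derivatives when $P=3$. These are the minimal quartic invariants of \cite{GGHY}. The four Wess--Zumino terms with $14$ derivatives in Example~\ref{ex:count} come from superposing $T$ with the five isomorphism classes of $2$--regular graphs on four vertices. These five satisfy one linear relation, namely $\det(s_{ij})_{i,j\in[4]}=0$.
\end{example}

\end{document}
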